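\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\QVT}{\mathcal{QVT}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}

\title{Tight Bounds for the Quantifier-Variable Tree Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

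\begin{abstract}
The quantifier-variable tree (QVT) game of Carmosino, Fagin, Immerman, Kolaitis, Lenchner, and Sengupta characterizes separability by first-order sentences with $r$ quantifiers and $k$ variables. We determine how large $r$ has to be. For every $k\geq 3$, the worst-case number of quantifiers needed to separate two $n$-element structures with $k$ variables is $2^{\Theta((n/\log n)^{k-1})}$, and for $k=2$ it is $2^{\Theta(n)}$. For $k\geq 3$, this number was previously known to lie between $2^{\Omega(n)}$ and $2^{O(n^{k-1}\log n)}$. The same proofs show that the worst-case quantifier rank is $\Theta((n/\log n)^{k-1})$ for every $k\geq3$, where the best lower bound had been $\Omega(n^{(k-1)/2})$. The upper bounds hold over all schemas, and the lower bounds hold over a fixed schema of arity $k$. We conclude by showing that, on ordered structures and with three variables, the worst-case number of quantifiers is $\Theta(\sqrt n)$.
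\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Each of the usual syntactic resources of first-order logic ($\FO$) comes with a game between Spoiler and Duplicator. Quantifier rank has the Ehrenfeucht-Fra\"iss\'e game, the number of variables has the pebble game \cite{Imm82}, and the number of quantifiers has the multi-structural (MS) game \cite{Imm81,FLRV21}. Carmosino et al.\ \cite{CFIKLS24} showed that the last two cannot be combined merely by reusing pebbles in the MS game. They introduced the \emph{quantifier-variable tree} (QVT) game, in which Spoiler may also split a configuration in two, and proved that he wins it with $r$ pebble moves and $k$ colors exactly when some separating sentence has $r$ quantifiers and $k$ variables.

This equivalence does not say how many moves Spoiler needs. Fix $k$, and consider the pairs of structures with at most $n$ elements that some $k$-variable sentence separates. Let $Q_k(n)$ be the least number of quantifiers, and $D_k(n)$ the least quantifier rank, that suffices for every such pair. Vinall-Smeeth \cite{VS24} asked for the value of $Q_k(n)$. Using the QVT game on structures of arity $k$, he proved that $Q_k(n)\geq 2^{\Omega(n)}$ for $k\geq 3$; he also obtained almost tight bounds for the existential-positive fragment. In the other direction, unfolding a winning strategy for the pebble game gives $Q_k(n)\leq 2^{O(n^{k-1}\log n)}$. Recently, Lichter and Vinall-Smeeth \cite{LV26} proved a lower bound of $2^{\Omega(n^{(k-1)/2})}$, for $k\geq4$, on a related quantity: the order of a graph of treewidth $k-1$ whose homomorphism counts distinguish two given graphs.

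The function $D_k(n)$ has a longer history. Its lower bound rose from $n^{\Omega(k/\log k)}$ \cite{BN23} to $n^{\Omega(k)}$ \cite{GLN23}, and then to $\Omega(n^{(k-1)/2})$ \cite{GLNS25}. The last bound holds even on graphs and in the presence of counting quantifiers. The trivial upper bound is $O(n^{k-1})$, which Kiefer and Schweitzer \cite{KS19} improved to $O(n^2/\log n)$ for $k=3$ on graphs. If counting quantifiers are allowed, then rank $O(n^{k-2})$ suffices on graphs for all $k\geq3$ \cite{DN26}.

In this paper, we determine the order of growth of both $\log Q_k(n)$ and $D_k(n)$ for every number of variables. Our main result is that
\[
Q_k(n)=2^{\Theta\left((n/\log n)^{k-1}\right)}
\quad\text{and}\quad
D_k(n)=\Theta\big((n/\log n)^{k-1}\big)
\qquad\text{for all } k\geq3,
\]
while $Q_2(n)=2^{\Theta(n)}$ and, as is well known, $D_2(n)=\Theta(n)$. Like the lower bound of \cite{VS24}, ours uses a relation of arity $k$. We do not know whether it holds for graphs.

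For the upper bound, we follow the partition of $(k-1)$-tuples into types as the rank increases. We show that types with fewer than about $(\log n)^{k-1}$ tuples are created in only a negligible number of rounds. The idea of treating small classes separately, with a logarithmic threshold, is from \cite{KS19}. The device of freezing all but two coordinates also appears in \cite{DN26}.

For the lower bound with $k\geq3$, Duplicator hides an inconsistency in a system of parity equations, as in \cite{Imm81,CFI92,BN23}. Our unknowns are attached to $(k-1)$-sets of blocks of logarithmic size, so there is room for about $(n/\log n)^{k-1}$ of them. Extension axioms in the style of \cite{Fag76} let Duplicator set them independently. She forces Spoiler to split by having two ways to pass the inconsistency on, a principle also used in \cite{LV26}. As a by-product, we find separable pairs on which Spoiler never wins the hereditary MS game with repebbling of \cite{CFIKLS24}. The case $k=2$ needs a different argument.

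Finally, \cite{CFIKLS24} asks about simultaneous bounds on quantifiers and variables over ordered structures. We show that $O(\sqrt n)$ quantifiers suffice there with three variables, matching a lower bound of Grohe and Schweikardt \cite{GS05}.

\section{Preliminaries}\label{sec:prelims}

A \emph{schema} is a finite set of relation and constant symbols. Structures $\bA,\bB$ are finite, and have disjoint universes $A,B$. We write $\FO^k$ for the set of formulas whose variables are among $x_1,\dots,x_k$. Variables are always renamed by applying a permutation of $x_1,\dots,x_k$ to a whole formula, which changes neither its rank nor its number of quantifiers. Throughout, $k\geq2$ is fixed, $n$ is sufficiently large, implicit constants may depend on $k$, and
\[
d=k-1 .
\]

\subsection{The QVT game}
A sentence \emph{separates} a pair $(\cA,\cB)$ of sets of structures if it holds throughout $\cA$ and fails throughout $\cB$. In the $\QVT(r,k)$ game on $(\cA,\cB)$, Spoiler grows a tree of configurations by pebble moves, split moves, and swaps. He has $k$ pebble colors and a total budget of $r$ pebble moves, and he wins by closing every leaf with an atomic formula. We use the game only through the following theorem.

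\begin{thm}[{\cite[Section 5]{CFIKLS24}}]\label{thm:qvt}
Spoiler wins the $\QVT(r,k)$ game on $(\cA,\cB)$ exactly when some $\FO^k$-sentence with $r$ quantifiers separates $(\cA,\cB)$.
\end{thm}

We omit the braces around singleton sets, and call $(\bA,\bB)$ \emph{$k$-separable} if some $\FO^k$-sentence separates it. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $g_2(n)=n$, and let $g_k(n)=(n/\log n)^{k-1}$ for $k\geq3$. For every $k\geq2$, there are constants $c_1,c_2>0$ and a schema $\tau_k$ of arity $k$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[label=(\alph*)]
\item Over any schema, every $k$-separable pair of structures with at most $n$ elements each is separated by an $\FO^k$-sentence with at most $2^{c_2g_k(n)}$ quantifiers and rank at most $c_2g_k(n)$.
\item There is a $k$-separable pair of $\tau_k$-structures with at most $n$ elements each for which every separating $\FO^k$-sentence has at least $2^{c_1g_k(n)}$ quantifiers and rank at least $c_1g_k(n)$.
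\end{enumerate}
\end{thm}

By Theorem~\ref{thm:qvt}, if Spoiler wins the $k$-color QVT game on such a pair with any budget, then he wins it with a budget of $2^{O(g_k(n))}$, and the exponent is optimal up to a constant factor. We prove (a) in Section~\ref{sec:upper}, and (b) in Sections~\ref{sec:lower} and~\ref{sec:two}.

\subsection{Formula size}
The \emph{size} of a formula is the number of nodes in its parse tree. By the following known observation (cf.\ \cite{VS24}), the bounds on the number of quantifiers in Theorem~\ref{thm:main} are also tight bounds on size over $\tau_k$.

\begin{lem}\label{lem:size}
Over a fixed schema, an $\FO^k$-sentence with $r\geq1$ quantifiers is equivalent to one of size $O(r)$.
\end{lem}

\begin{proof}
The quantifiers and their ancestors form a subtree of the parse tree, in which $O(r)$ nodes are quantifiers or branching points. Each remaining stretch of this subtree turns the formula $\psi$ below it into one equivalent to $\alpha\lor(\beta\land\psi)$ or $\alpha\lor(\beta\land\lnot\psi)$, with $\alpha,\beta$ quantifier-free. Every quantifier-free $\FO^k$-formula is equivalent to one of bounded size.
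\end{proof}

\section{Bounding Spoiler's Budget}\label{sec:upper}

Fix a $k$-separable pair $(\bA,\bB)$ with $|A|,|B|\leq n$.

\subsection{The cost of a round}
Let $\cP_t$ be the partition of $A^d\cup B^d$ in which two tuples share a class if they satisfy the same $\FO^k$-formulas $\varphi(x_1,\dots,x_d)$ of rank at most $t$. Every class is definable by such a formula. Permuting coordinates maps classes to classes.

For $t\geq1$, we recall how $\cP_t$ arises from $\cP_{t-1}$. After renaming, a formula $\varphi(x_1,\dots,x_d)$ of rank at most $t$ is a Boolean combination of atoms and formulas $\exists x_k\psi$, with $\psi$ of rank less than $t$. In turn, $\psi$ is a Boolean combination of atoms and formulas of rank less than $t$ with at most $d$ free variables. Hence $\cP_t$ is obtained by refining $\cP_{t-1}$ with the formulas
\begin{equation}\label{eq:splitter}
\exists x_k\Big(\alpha(x_1,\dots,x_k)\land\bigwedge_{i=1}^k\delta_i(x_1,\dots,x_{i-1},x_{i+1},\dots,x_k)\Big),
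\end{equation}
where $\alpha$ is quantifier-free and each $\delta_i$ defines a class of $\cP_{t-1}$. Let $T$ be least with $\cP_{T+1}=\cP_T$. Then $\cP_t=\cP_T$ for all $t\geq T$. We call $1,\dots,T$ the \emph{rounds}, and put $\Delta_t=|\cP_t|-|\cP_{t-1}|\geq1$ for each round $t$.

\begin{lem}\label{lem:cost}
Some $\FO^k$-sentence of rank at most $d+T$ with at most $d+\prod_{t=1}^T(1+k\Delta_t)$ quantifiers separates $(\bA,\bB)$.
\end{lem}

\begin{proof}
In round $t$, select formulas of the form \eqref{eq:splitter} one at a time, each properly refining the current partition, until $\cP_t$ is reached. At most $\Delta_t$ are selected. Let $W_t-1$ be the total number of quantifiers in the formulas selected in rounds $1,\dots,t$, so that $W_0=1$. We define each class of $\cP_t$ by the conjunction of a quantifier-free formula with these selected formulas or their negations. This definition has rank at most $t$ and at most $W_t-1$ quantifiers, and we use it in round $t+1$.

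A formula selected in round $t$ then has at most $1+k(W_{t-1}-1)\leq kW_{t-1}$ quantifiers. Therefore $W_t\leq(1+k\Delta_t)W_{t-1}$. Now let $\delta$ define a class of $\cP_T$ that meets $A^d$. Its tuples agree on all $\FO^k$-formulas, including sentences, so the class misses $B^d$. Thus $\exists x_1\cdots\exists x_d\,\delta$ separates $(\bA,\bB)$.
\end{proof}

Since $\sum_t\Delta_t\leq2n^d$ and $1+k\Delta_t\leq e^{k\Delta_t}$, this proves Theorem~\ref{thm:main}(a) for $k=2$. For the rest of the section, assume $k\geq3$.

\subsection{Small classes are rarely created}
Put $\ell=\frac1{16}\ln n$. A class is \emph{small} if it has at most $\ell^d$ tuples, and \emph{large} otherwise. A round $t$ is \emph{small} if some small class of $\cP_t$ is not a class of $\cP_{t-1}$.

A \emph{slice} of a set $C\subseteq M^d$ is a binary relation on $M$ obtained from $C$ by fixing the values of all but two coordinates.

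\begin{lem}\label{lem:slice}
If $C\subseteq M^d$ and $1\leq|C|\leq\ell^d$, then $C$ has a nonempty slice with at most $\ell^2$ pairs.
\end{lem}

\begin{proof}
This is trivial for $d=2$. For $d\geq3$, we use Shearer's inequality \cite{CGFS86}: if each coordinate is retained by at least $h$ of the coordinate projections $\pi_1,\dots,\pi_m$, then $|C|^h\leq\prod_i|\pi_i(C)|$. For $1\leq i\leq d$, let $\pi_i$ forget coordinates $i$ and $i+1$, cyclically, so that $h=d-2$. If all nonempty slices had more than $\ell^2$ pairs, then $|\pi_i(C)|<|C|/\ell^2$ for all $i$. This would give $|C|^{d-2}<|C|^d/\ell^{2d}$, that is, $|C|>\ell^d$.
\end{proof}

The next proposition is the heart of the upper bound.

\begin{prop}\label{prop:small}
There are $O(n^{d-1/4})$ small rounds.
\end{prop}

\begin{proof}
Define partitions $\cP'_t$ of $A^{d-1}\cup B^{d-1}$ in the same way as $\cP_t$. Call round $t$ \emph{quiet} if $\cP'_{t-1}=\cP'_{t+2}$. The partition $\cP'_t$ changes at most $2n^{d-1}$ times, so all but $6n^{d-1}$ rounds are quiet.

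For each small quiet round $t$, choose a small class $C_t\in\cP_t\setminus\cP_{t-1}$ and a structure $\bM\in\{\bA,\bB\}$ with $C_t\cap M^d\neq\varnothing$. By Lemma~\ref{lem:slice}, after permuting the coordinates of $C_t$, there is a tuple $\bar p\in M^{d-2}$ for which
\[
G_t=\{(u,v)\in M^2:(\bar p,u,v)\in C_t\}
\]
satisfies $1\leq|G_t|\leq\ell^2$. Let $U_t$ and $V_t$ be the first and second projections of $G_t$. By exchanging the last two coordinates, we may assume $|U_t|\geq|V_t|$. For a binary relation $G$, write $G(u)=\{v:(u,v)\in G\}$. Let $X_t$ be a smallest set among the $G_t(u)$ with $u\in U_t$, and let
\[
Y_t=\{u\in M:G_t(u)=X_t\}.
\]
Then $\varnothing\neq X_t\subseteq V_t$, $\varnothing\neq Y_t\subseteq U_t$, and $|X_t|\leq\ell^2/|U_t|\leq\ell^2/|V_t|$.

Sort the small quiet rounds into at most $6n^{d-2}$ groups according to $\bM$, $\bar p$, and $t\bmod3$. It suffices to show that each group has $O(n^{7/4})$ rounds, so fix one group. We will view the pairs $(Y_t,X_t)$ as the edges of a graph with few vertices and no short cycles.

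Say that a subset of $M$ or $M^2$ is \emph{$j$-definable} if an $\FO^k$-formula of rank at most $j$ defines it with parameters $\bar p$. The parameters occupy $k-3$ variables, which leaves three for our use. A \emph{cell} is a nonempty set $\{u\in M:(\bar p,u)\in D\}$, where $D\in\cP'_j$ for some $j$. Any two cells are nested or disjoint, so there are at most $2n$ cells.

For $t$ in the group, all tuples $(\bar p,u)$ with $u\in U_t$ lie in one class of $\cP'_t$. Moreover, $U_t$ is $(t+1)$-definable and $\cP'_t=\cP'_{t+2}$. Hence $U_t$ is a cell, and it has no nonempty proper $(t+2)$-definable subset. Likewise, $V_t$ is a cell.

\claim{1} The sets $X_t$ take at most $2n^{9/8}$ values.

\smallskip
It suffices to show that a cell of size $m$ has at most $e^{2\ell}=n^{1/8}$ subsets of size at most $\ell^2/m$. This is clear if $m\leq\ell$. Otherwise, let $\lambda=\ell/m<1$. Since $\lambda\ln(1/\lambda)\leq1/e$,
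\[
\sum_{j\leq\lambda\ell}\binom mj\leq\lambda^{-2\lambda\ell}(1+\lambda^2)^m
\leq\exp\big(2\ell\lambda\ln(1/\lambda)+\lambda\ell\big)\leq e^{2\ell}.
\]

\claim{2} The sets $Y_t$ take at most $2n^{9/8}$ values.

\smallskip
The set $Y_t$ is a class of the equivalence relation $E_t=\{(u,w):G_t(u)=G_t(w)\neq\varnothing\}$ on $U_t$, which is $(t+1)$-definable. Fix a cell $U$ that occurs as some $U_t$, so that $|U|\leq\ell^2$. Let $\cE=\{E_t:U_t=U\}$, and let $t^*$ be the last round in the group with $U_{t^*}=U$.

Suppose that $F\subsetneq F'$ are both intersections of nonempty subfamilies of $\cE$. The first projection of $F'\setminus F$ is a nonempty $(t^*+2)$-definable subset of $U$, so it equals $U$. Thus every $F'$-class contains at least two $F$-classes. It follows that a chain of such intersections has at most $\log_2|U|$ strict inclusions.

Given $E\in\cE$, start with $F_0=\bigcap\cE$. As long as $F_j\neq E$, choose a pair $e_{j+1}\in E\setminus F_j$, and let $F_{j+1}\subseteq E$ be the intersection of the members of $\cE$ that contain $e_1,\dots,e_{j+1}$. This process stops within $\log_2|U|$ steps, and the chosen pairs determine $E$. Hence $|\cE|\leq(\ell^4+1)^{2\log_2\ell}=n^{o(1)}$. There are at most $2n$ cells, and each $E_t$ has at most $\ell^2$ classes, so the claim holds for large $n$.

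\claim{3} If $u\in Y_t$, then no $(t-1)$-definable relation $\Gamma$ has $\Gamma(u)=X_t$.

\smallskip
Suppose otherwise, and let $C^-\in\cP_{t-1}$ be the class that properly contains $C_t$. The set $\{v:(\bar p,u,v)\in C^-\}$ contains $X_t$, so it meets $\Gamma(u)$. As $\Gamma$ is $(t-1)$-definable, this set is contained in $\Gamma(u)=X_t$. So $(\bar p,u)$ cannot be extended to a tuple in $C^-\setminus C_t$.

Now take any tuple in $C^-\setminus C_t$, and delete its last entry. The result can be so extended, and it lies in the same class of $\cP'_{t-1}$ as $(\bar p,u)$. Extendability is expressed by a formula of rank at most $t+1$. Hence $\cP'_{t-1}\neq\cP'_{t+1}$, although $t$ is quiet.

\claim{4} The bipartite multigraph with one edge $(Y_t,X_t)$ for each round $t$ in the group has no parallel edges and no $4$-cycle.

\smallskip
If $t'<t$ gave the same edge, then $\Gamma=G_{t'}$ would contradict Claim 3. Suppose that there is a $4$-cycle. Let $(Y,X)$ be its latest edge, from round $t$, and let $(Y,X')$, $(Y',X')$, $(Y',X)$ be the others, from rounds $t_1,t_2,t_3\leq t-3$, respectively. The relation
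\[
\Gamma(u,v):\quad\exists w\,\Big(\forall v\,\big(G_{t_1}(u,v)\leftrightarrow G_{t_2}(w,v)\big)\land G_{t_3}(w,v)\Big)
\]
is $(t-1)$-definable. For $u\in Y$ we have $G_{t_1}(u)=X'$, so the first conjunct says that $w\in Y'$. Every such $w$ has $G_{t_3}(w)=X$. Thus $\Gamma(u)=X$, again contradicting Claim 3.

\medskip
A bipartite graph with at most $m$ vertices on each side and no $4$-cycle has $O(m^{3/2})$ edges \cite{KST54}. By Claims 1, 2, and 4, the group has $O(n^{27/16})$ rounds, which is $O(n^{7/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) for $k\geq3$]
The distinct large classes of $\cP_0,\dots,\cP_T$ form a forest under inclusion. Its leaves are disjoint, so there are at most $2(n/\ell)^d$ of them. A class that splits into $m$ parts in a round $t$ that is not small has $m$ children in this forest, and contributes $m-1$ to $\Delta_t$. Consequently,
\[
\sum_{t\text{ not small}}\Delta_t\leq2(n/\ell)^d .
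\]
Together with Proposition~\ref{prop:small}, this gives $T=O(g_k(n))$ and
\[
\sum_{t=1}^T\ln(1+k\Delta_t)\leq2k(n/\ell)^d+O(n^{d-1/4})\cdot\ln(1+2kn^d)=O(g_k(n)).
\]
Now apply Lemma~\ref{lem:cost}. None of the constants depends on the schema.
\end{proof}

\section{Forcing Spoiler to Split}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:main}(b) for $k\geq3$. When all $k$ colors are in use, Spoiler must pick one up before he can continue. Duplicator will produce two copies of a structure on which he needs to pick up different colors.

\subsection{Forking systems}
A \emph{position} is a pair $p=(\alpha,\beta)$ of assignments into $A$ and $B$ whose common domain is a subset of $\{x_1,\dots,x_k\}$. A formula with free variables in this domain \emph{distinguishes} $p$ if it has different truth values in $(\bA,\alpha)$ and $(\bB,\beta)$. The position is \emph{matching} if no atom distinguishes it. We write $p-y$ for $p$ with the variable $y$ removed from its domain, if it is there.

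A \emph{challenge} at $p$ consists of a variable $x$ outside the domain and an element of $A$ or of $B$. A \emph{reply} extends $p$ to $x$, using the given element on its side.

\begin{defi}\label{def:fork}
An \emph{$N$-forking system} for $(\bA,\bB)$ is a set $\cH$ of matching positions that contains the empty position and is closed under restriction. Each $p\in\cH$ with at most $d$ variables has a \emph{level} $\lev(p)\in\{0,\dots,N\}$, and the empty position has level $N$. For every $p\in\cH$ of level $i\geq1$ and every challenge at $p$, one of the following must hold.
\begin{enumerate}[label=(F\arabic*)]
\item Some reply $p'\in\cH$ has $\lev(p'-y)\geq i$ for all $y\in\{x_1,\dots,x_k\}$.
\item There are replies $p_1,p_2\in\cH$ and variables $y_1\neq y_2$ such that, for $j=1,2$, we have $\lev(p_j-y_j)\geq i-1$, and $\lev(p_j-y)\geq i$ for all $y\neq y_j$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:fork}
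If $(\bA,\bB)$ has an $N$-forking system, then every separating $\FO^k$-sentence has at least $2^N$ quantifiers and rank greater than $N$.
\end{lem}

\begin{proof}
Let $\varphi$ be $\exists x\psi$ or $\forall x\psi$, and suppose that $\varphi$ distinguishes a position $p\in\cH$ of level $i$ whose domain omits $x$. We show by induction on $\varphi$ that $\varphi$ has at least $2^i$ quantifiers and rank greater than $i$. The lemma follows, since some quantified subsentence of a separating sentence distinguishes the empty position.

The case $i=0$ is trivial, so let $i\geq1$. If $\varphi$ is existential, take as the challenge a witness for $x$ on the side where $\varphi$ holds. If $\varphi$ is universal, take a counterexample on the side where it fails. Then $\psi$ distinguishes every reply $p'$. If $p'\in\cH$, then $p'$ is matching, so some maximal subformula of $\psi$ beginning with a quantifier distinguishes $p'$. If that quantifier binds $y$, then the subformula also distinguishes $p'-y$.

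If $\lev(p'-y)\geq i$ for some such $p'$ and $y$, we are done by induction. Otherwise (F2) holds, and the subformulas found for $p_1$ and $p_2$ bind $y_1$ and $y_2$, respectively. They are therefore distinct, and by maximality they do not overlap. By induction, each has at least $2^{i-1}$ quantifiers and rank at least $i$.
\end{proof}

\subsection{The structures}
We first need a long sequence over a small alphabet in which any $d$ nearby letters determine their location. A variant of a shift-register sequence will do. Call a set $J$ of integers \emph{narrow} if $|J|\in\{d,d+1\}$ and $\max J-\min J\leq d+1$.

\begin{lem}\label{lem:sequence}
For every sufficiently large prime power $q$, there are a set $I$ of size $(2d+3)q$ and a map $\sigma:\{0,\dots,q^d-2\}\to I$ that is injective on every narrow set and gives distinct narrow sets distinct images.
\end{lem}

\begin{proof}
Call $\gamma\in\F_{q^d}$ \emph{bad} if some $d$ of the powers $\gamma^0,\dots,\gamma^{d+1}$ are linearly dependent over $\F_q$. A bad element is a root of a monic polynomial over $\F_q$ of degree at most $d+1$ with at most $d$ terms. So there are $O(q^{d-1})$ bad elements. By the standard estimate for Euler's function, the cyclic group $\F_{q^d}^\times$ has $q^{d-o(1)}$ generators. Choose a generator $\gamma$ that is not bad and a nonzero $\F_q$-linear map $\lambda:\F_{q^d}\to\F_q$. Put
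\[
I=\Z_{2d+3}\times\F_q,\qquad\sigma(h)=\big(h\bmod(2d+3),\ \lambda(\gamma^h)\big).
\]
Let $J$ be narrow, with least element $m$. Differences between members of $J$ lie in $[-d-1,d+1]$, so they can be read off the first components. Hence $\sigma$ is injective on $J$, and $\sigma(J)$ determines both $J-m$ and the value $\lambda(\gamma^m\gamma^j)$ for each $j\in J-m$. These powers $\gamma^j$ span $\F_{q^d}$. So $\sigma(J)$ determines the map $z\mapsto\lambda(\gamma^mz)$, hence $\gamma^m$, and hence $m$.
\end{proof}

Let $s=\lceil K\ln n\rceil$ for a sufficiently large constant $K$. Let $q$ be the largest power of $2$ with $(2d+3)qs\leq n$, and let $N$ be the largest integer with $2N+d+1\leq q^d-2$. Then $N=\Theta((n/\log n)^d)$.

The \emph{faces} are the following $d$-subsets of $I$, where intervals consist of integers:
\begin{align*}
E_i&=\sigma\big([2i,\,2i+d-1]\big) &&(0\leq i\leq N+1),\\
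L_i&=\sigma\big([2i+1,\,2i+d]\big) &&(0\leq i\leq N),\\
L'_i&=\sigma\big([2i+1,\,2i+d-1]\cup\{2i+d+1\}\big) &&(0\leq i\leq N).
\end{align*}
We call $i$ the \emph{index} of these faces. The \emph{rules} are the sets
\[
\{E_i,L_i\},\qquad\{E_i,L'_i\},\qquad\{L_i,L'_i,E_{i+1}\}\qquad(0\leq i\leq N).
\]
The \emph{support} of a rule is the union of its faces. The three supports are the images of
\[
[2i,\,2i+d],\qquad[2i,\,2i+d-1]\cup\{2i+d+1\},\qquad[2i+1,\,2i+d+1].
\]
By Lemma~\ref{lem:sequence}, the faces are pairwise distinct, and the supports are pairwise distinct $k$-sets.

Both universes are copies of $I\times\{1,\dots,s\}$. The \emph{block} of $c\in I$ is $\{c\}\times\{1,\dots,s\}$. A \emph{transversal} of $F\subseteq I$ is a set consisting of one element from the block of each $c\in F$.

\begin{lem}\label{lem:extension}
There is a function $f$ from transversals of faces to $\F_2$ with the following property. Let $Z$ be a set of at most $d$ elements, and let $c\in I$. Prescribe a bit $b_Y$ for each $(d-1)$-set $Y\subseteq Z$ that becomes a transversal of a face when an element of the block of $c$ is added. Then some $z\notin Z$ in the block of $c$ has $f(Y\cup\{z\})=b_Y$ for all these $Y$.
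\end{lem}

\begin{proof}
Choose $f$ uniformly at random. There are at most $d$ sets $Y$, so each $z\notin Z$ in the block succeeds with probability at least $2^{-d}$, independently of the others. The probability that some requirement fails is at most $(n+1)^{d+1}2^d(1-2^{-d})^{s-d}$. This is less than $1$ for large $K$.
\end{proof}

The schema $\tau_k$ has a binary symbol $\preceq$, a $k$-ary symbol $R$, and a $d$-ary symbol $S$.
\begin{itemize}
\item In both structures, $\preceq$ compares blocks according to a fixed linear order on $I$.
\item In both structures, $R$ holds of the tuples that enumerate a transversal $e$ of the support of a rule $\rho$ with $\sum_{F\in\rho}f(e|_F)=0$. Here $e|_F$ is the transversal of $F$ contained in $e$.
\item In $\bA$, the relation $S$ holds of the tuples that enumerate a transversal $e$ of $E_0$ or $E_{N+1}$ with $f(e)=1$. In $\bB$, it is defined in the same way, except that we require $f(e)=0$ for transversals of $E_{N+1}$.
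\end{itemize}

\begin{lem}\label{lem:separable}
The pair $(\bA,\bB)$ is $k$-separable.
\end{lem}

\begin{proof}
Each block is definable from $\preceq$ with two variables. We go through the faces $F$ in the order $E_0,L_0,L'_0,E_1,\dots,E_{N+1}$, and construct an $\FO^k$-formula $\theta_F(x_1,\dots,x_d)$ whose truth value on transversals of $F$, listed in increasing order, equals $f$ in both structures.

For $E_0$, use $S$. Every later face $F$ belongs to a rule $\rho$ whose other faces precede it. Let $\theta_F$ say that, for some $x_k$ in the remaining block of the support of $\rho$, an odd number of the formulas $\lnot R(x_1,\dots,x_k)$ and $\theta_{F'}$, for $F'\in\rho\setminus\{F\}$, are true. Here $\theta_{F'}$ is applied to the variables in the blocks of $F'$. This is correct by the definition of $R$.

The sentence stating that $S$ agrees with $\theta_{E_{N+1}}$ on the transversals of $E_{N+1}$ now holds in $\bA$ and fails in $\bB$.
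\end{proof}

\subsection{Duplicator's strategy}
Consider a position $(\alpha,\beta)$ in which $\alpha$ and $\beta$ satisfy the same equalities and send each variable to the same block. It \emph{covers} $F\subseteq I$ if the block of each $c\in F$ is occupied. We call the position \emph{legal} if each covered face $F$ has a \emph{twist} $\varepsilon_F\in\F_2$ such that:
\begin{enumerate}[label=(L\arabic*)]
\item $f(\alpha(Y))+f(\beta(Y))=\varepsilon_F$ for every set $Y$ of $d$ variables such that $\alpha(Y)$ is a transversal of $F$;
\item $\varepsilon_{E_0}=0$ if $E_0$ is covered, and $\varepsilon_{E_{N+1}}=1$ if $E_{N+1}$ is covered;
\item $\sum_{F\in\rho}\varepsilon_F=0$ for every rule $\rho$ whose support is covered.
\end{enumerate}
A covered face is \emph{twisted} if its twist is $1$. A legal position with at most $d$ variables covers at most one face. Its level is $\min(j,N)$ if it covers a twisted face of index $j$, and $N$ otherwise.

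\begin{prop}\label{prop:legal}
The legal positions form an $N$-forking system for $(\bA,\bB)$.
\end{prop}

\begin{proof}
Legal positions are closed under restriction, and the empty position is legal of level $N$. They are matching: (L1) and (L2) take care of $S$, while (L1) and (L3) take care of $R$.

Consider a challenge at a legal position $p$ of level $i\geq1$. Duplicator will reply in the same block. Let $I'\subseteq I$ be the set of blocks occupied afterwards, so that $|I'|\leq k$. Call a face \emph{new} if it is contained in $I'$ but is not covered by $p$.

For any choice of twists on the new faces, some reply respects equalities and satisfies (L1) with these twists, leaving the old twist, if any, unchanged. Indeed, if the challenge element is already the value of a variable, then no face is new, and she takes the value of that variable on the other side. Otherwise, (L1) prescribes $f$ on the transversals through her element, and Lemma~\ref{lem:extension} supplies an unused element with those values.

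It remains to choose the twists. Unless we say otherwise, a new face gets twist $1$ if it is $E_{N+1}$, and twist $0$ if not. A twisted face of $p$ has index at least $i$. So a legal reply satisfies (F1) whenever its new twisted faces have index at least $i$.

If $I'$ is not a support, then (L3) is vacuous, and the default twists give (F1). Suppose that $I'$ is the support of the rule $\rho$. Then $\rho$ is the only rule to which (L3) applies. There are four cases; in the last three, all faces of $\rho$ other than $F$ are new.
\begin{enumerate}
\item \emph{No face of $\rho$ is twisted in $p$.} If $E_{N+1}\notin\rho$, use the defaults. Otherwise $E_{N+1}$ is new, by (L2), and so is at least one of $L_N$ and $L'_N$. Twist one such face as well. Either way, (F1) holds.
\item \emph{A face $F\in\rho$ is twisted in $p$, and $|\rho|=2$.} Twist the other face of $\rho$. It has the same index as $F$, which is at least $i\geq1$. In particular it is not $E_0$, and (F1) holds.
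\item \emph{We have $\rho=\{L_j,L'_j,E_{j+1}\}$, and $F\in\{L_j,L'_j\}$ is twisted in $p$.} Twist $E_{j+1}$. Again (F1) holds.
\item \emph{We have $\rho=\{L_j,L'_j,E_{j+1}\}$, and $F=E_{j+1}$ is twisted in $p$.} Then $j\geq i-1$. Let $p_1$ twist $L_j$, and let $p_2$ twist $L'_j$. Both replies are legal. The $k$ variables occupy $k$ distinct blocks. Let $y_1$ be the variable whose block is outside $L_j$, and $y_2$ the one whose block is outside $L'_j$. Then $y_1\neq y_2$. The position $p_1-y$ covers $L_j$ only if $y=y_1$, and $p_2-y$ covers $L'_j$ only if $y=y_2$. Hence (F2) holds.\qedhere
\end{enumerate}
\end{proof}

Lemmas~\ref{lem:fork} and~\ref{lem:separable} and Proposition~\ref{prop:legal} prove Theorem~\ref{thm:main}(b) for $k\geq3$.

\subsection{The hereditary MS game with repebbling}
This game, from \cite[Section 5]{CFIKLS24}, is the MS game with $k$ reusable colors. It has no split moves, and Duplicator must keep a pair of pebbled structures whose ancestors have matched in every round. It is shown there that Spoiler can sometimes win in fewer rounds than the number of quantifiers required. Our structures show that the opposite failure occurs too, and that no number of additional rounds repairs it.

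\begin{cor}
For every $k\geq3$, there is a $k$-separable pair on which Duplicator wins the $r$-round, $k$-color hereditary MS game with repebbling for every $r$.
\end{cor}

\begin{proof}
Take the pair above with $N\geq1$, and let Duplicator always make every possible response. Consider a play, and let $z_t$ be the color used in round $t$. We trace legal positions $p_0,p_1,\dots$ through the play, starting with the empty one, so that $\lev(p_{t-1}-z_t)=N$ for every round $t$. Spoiler's move in round $t$ is a challenge at $p_{t-1}-z_t$, and all replies are present afterwards. Under (F1), take the reply provided. Under (F2), take one whose distinguished variable differs from $z_{t+1}$; in the last round, take either. The traced positions are all matching.
\end{proof}

\section{Two Variables}\label{sec:two}

We now prove Theorem~\ref{thm:main}(b) for $k=2$. The preceding construction is not available, since a $2$-set cannot contain three faces. Instead, we use the fact that a quantified subformula passes on just one bit per element. Our structures have layers, and singling out a label in one layer requires singling out several labels in the layer below. A formula can do this in separate branches or in succession along one branch, and we show that both are expensive.

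\subsection{The structures}
Fix $V=\{1,\dots,m\}$ and subsets $H_v\subseteq V$ for $v\in V$. For $J\subseteq V$, a \emph{$J$-region} is one of the $2^{|J|}$ sets obtained by intersecting, over $v\in J$, either $H_v$ or its complement. We require that:
\begin{enumerate}[label=(H\arabic*)]
\item for all distinct $u,u'\in V$, some $H_v$ contains exactly one of them;
\item if $|J|\leq7$, then every $J$-region has at least $8$ elements.
\end{enumerate}
Random subsets have both properties with positive probability when $m$ is a large constant.

Let $N=\lfloor n/(m(m+1))\rfloor-1$. The universe of $\bA$ is $\{0,\dots,N\}\times V\times\Z_{m+1}$. The element $(t,u,a)$ has \emph{layer} $t$ and \emph{label} $u$. A preorder $\preceq$ compares layers. For $v\in V$, a unary relation $P_v$ holds of the elements with layer $0$ and label $v$. For $w\in V$, a binary relation $E_w$ consists of the pairs
\[
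\big((t+1,u,a),\,(t,v,b)\big)\quad\text{with } a+b=w\text{ in }\Z_{m+1},\quad\text{except those with }v=w\text{ and }u\in H_w .
\]
We obtain $\bB$ from a copy of $\bA$ by deleting the elements with layer $N$ and label $1$.

In both structures, an element of layer $t+1$ has its label in $H_w$ exactly when it has no $E_w$-successor with label $w$. By (H1) and induction on the layer, every combination of a layer and a label is defined by one $\FO^2$-formula in both structures. So $(\bA,\bB)$ is $2$-separable.

\subsection{The effect of one quantifier}
Fix a separating $\FO^2$-sentence $\varphi$. Its \emph{nodes} are the occurrences of subformulas that begin with a quantifier or are unary atoms. They form a forest under containment, and each has at most one free variable. The map $(t,u,a)\mapsto(t,u,a+(-1)^t)$ is an automorphism of $\bA$. Hence the truth value of a node $\nu$ at an element of $\bA$ depends only on its layer and label. Let $S^t_\nu\subseteq V$ be the set of labels at which $\nu$ holds in layer $t$.

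For a quantifier node $\nu$, let $\Pi^t_\nu$ be the partition of $V$ generated by the sets $S^t_\mu$, where $\mu$ ranges over the children of $\nu$. We say that:
\begin{itemize}
\item $\nu$ \emph{isolates} $v$ in layer $t$ if $\{v\}$ is a part of $\Pi^t_\nu$;
\item $\nu$ \emph{exposes} $v$ in layer $t<N$ if some part of $\Pi^{t+1}_\nu$ is contained in $H_v$.
\end{itemize}

\begin{lem}\label{lem:step}
For a quantifier node $\nu$, the set $S^t_\nu$ is a Boolean combination of the parts of $\Pi^t_\nu$, the sets $H_v$ such that $\nu$ isolates $v$ in layer $t-1$, and the sets $\{v\}$ such that $\nu$ exposes $v$ in layer $t$.
\end{lem}

\begin{proof}
Say that $\nu$ binds $y$, and let $x=(t,u,a)$. To each element $y$, associate its layer $t'$, the part of $\Pi^{t'}_\nu$ containing its label, and the binary atoms (including equalities) that hold of $x$ and $y$. Call the set of these triples, together with the part of $\Pi^t_\nu$ containing $u$, the \emph{profile} of $x$. The profile determines the truth value of $\nu$ at $x$.

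The triple for $y=x$ depends only on the part containing $u$. Among the elements $y\neq x$ joined to $x$ by no edge, every layer and every part occurs. There is an $E_w$-successor of $x$ with label in $P\in\Pi^{t-1}_\nu$ unless $P=\{w\}$ and $u\in H_w$. There is an $E_w$-predecessor of $x$ with label in $P\in\Pi^{t+1}_\nu$ unless $u=w$ and $P\subseteq H_w$. So the profile is determined by the membership of $u$ in the listed sets.
\end{proof}

Call a node \emph{$t$-active} if it, or one of its descendants, is a node $\mu$ with $S^{t'}_\mu\notin\{\varnothing,V\}$ for some $t'\geq t$. No $H_v$ equals $V$. So, by Lemma~\ref{lem:step}, a $t$-active node with $t\geq1$ is a quantifier node with a $(t-1)$-active child. In particular, it has rank at least $t$.

\begin{lem}\label{lem:top}
Some node of $\varphi$ is $N$-active.
\end{lem}

\begin{proof}
Otherwise $\Pi^N_\nu=\{V\}$ for every quantifier node $\nu$. By (H2), each set $V\setminus H_w$ contains a label other than $1$. So the profile of an element of $\bB$ is the same whether $y$ ranges over $\bB$ or over $\bA$. By induction, every node has the same truth values in $\bB$ as it has at the corresponding elements of $\bA$. Then $\varphi$ is not separating.
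\end{proof}

\subsection{Counting quantifiers}
A \emph{path} is a sequence $\mu_0,\dots,\mu_r$ of nodes, each the parent of the one before. Its \emph{side nodes} are the children of $\mu_1,\dots,\mu_r$ that are off the path. Its \emph{territory} is the subtree at $\mu_r$ with the subtree at $\mu_0$ removed. A subset of $V$ is \emph{trivial outside $Z$} if it contains all or none of $V\setminus Z$.

\begin{defi}
The path $\mu_0,\dots,\mu_r$ is a \emph{$t$-switch} if, for some $Z\subseteq V$ with $|Z|\leq6$:
\begin{enumerate}[label=(S\arabic*)]
\item $S^t_{\mu_0}$ is trivial outside $Z$;
\item the nodes $\mu_1,\dots,\mu_r$ expose only labels from $Z$ in layer $t$;
\item $S^t_{\mu_r}$ is $\{u\}$ or $V\setminus\{u\}$ for some $u\notin Z$.
\end{enumerate}
A \emph{$t$-task} is either the subtree at a $t$-active node or the territory of a $t$-switch.
\end{defi}

Note that (S1) and (S3) force $r\geq1$.

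\begin{lem}\label{lem:switch}
Let $t\geq1$. If a $t$-switch has no $t$-active side node, then its territory contains two disjoint $(t-1)$-tasks.
\end{lem}

\begin{proof}
After removing an initial segment of the path, we may assume that $S^t_{\mu_j}$ is not trivial outside $Z$ for any $j\geq1$. If two side nodes are $(t-1)$-active, their subtrees are the required tasks. So assume that at most one is, and call its parent \emph{exceptional}.

If $\mu_j$ is not exceptional, where $j\geq1$, then $\Pi^{t-1}_{\mu_j}$ is generated by $S^{t-1}_{\mu_{j-1}}$ alone, so $\mu_j$ isolates at most one label in layer $t-1$. At the exceptional node, this partition has at most four parts, so at most three labels are isolated. Let $J_j$ be the set of labels isolated in layer $t-1$ by $\mu_1,\dots,\mu_j$, with $J_0=\varnothing$. Let $j_1<j_2<\cdots$ be the indices at which $J_j$ grows. Then $|J_{j_i}|\leq i+2$.

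The partition $\Pi^t_{\mu_{j+1}}$ is generated by $S^t_{\mu_j}$ alone. By (S1), (S2), Lemma~\ref{lem:step}, and induction, $S^t_{\mu_j}$ agrees outside $Z$ with a union of $J_j$-regions. If $|J_r|\leq6$, then every $J_r$-region has at least two elements outside $Z$, contrary to (S3). Hence $j_1,\dots,j_5$ exist.

Let $1\leq j<j_5$, so that $|J_j|\leq6$. Since $S^t_{\mu_j}$ is not trivial outside $Z$, both it and its complement contain a set $X\setminus Z$ with $X$ a $J_j$-region. For $v\notin J_j$, property (H2) gives $|X\setminus H_v|\geq8$, so $X\setminus Z\not\subseteq H_v$. Therefore,
\begin{equation}\label{eq:expose}
\mu_{j+1}\text{ exposes only labels from }J_j\text{ in layer }t-1\qquad(1\leq j<j_5).
\end{equation}

Now let $(a,b)$ be $(j_2,j_3)$ or $(j_4,j_5)$. We find a $(t-1)$-task in the territory of $\mu_{a-1},\dots,\mu_b$. This suffices, as the two territories are disjoint. If $\mu_a$ or $\mu_b$ is exceptional, take the subtree at the $(t-1)$-active side node. Otherwise, $\mu_{a-1},\dots,\mu_{b-1}$ is a $(t-1)$-switch, with $J_a$ in the role of $Z$. Indeed, $|J_a|\leq6$. Condition (S1) holds because $\mu_a$ isolates a label in $J_a$. Condition (S2) follows from \eqref{eq:expose}, since $a\geq2$ and $J_{b-1}=J_a$. Condition (S3) holds because $\mu_b$ isolates a label outside $J_a$.
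\end{proof}

\begin{lem}\label{lem:task}
For $t\geq1$, every $t$-task contains at least $2^{(t-2)/2}$ quantifier nodes.
\end{lem}

\begin{proof}
Every such task contains a quantifier node, which settles $t\leq2$. For $t\geq3$, it suffices by induction to find two disjoint $(t-1)$-tasks or two disjoint $(t-2)$-tasks inside the given task. By Lemma~\ref{lem:switch}, we may assume that it contains the subtree at a $t$-active node $\nu$. Choose $\nu$ with no $t$-active child. If two incomparable descendants of $\nu$ are $(t-1)$-active, we are done. So assume that its $(t-1)$-active descendants lie on one path.

By Lemma~\ref{lem:step} and the choice of $\nu$, the node $\nu$ isolates some label $u$ in layer $t-1$. Hence its unique $(t-1)$-active child $\mu$ has $S^{t-1}_\mu\in\{\{u\},V\setminus\{u\}\}$. Take a path from a leaf to $\mu$ through all the $(t-1)$-active descendants of $\mu$. The leaf is not $(t-1)$-active. No node on the path is $t$-active, so none exposes a label in layer $t-1$. The path is thus a $(t-1)$-switch with $Z=\varnothing$, and it has no $(t-1)$-active side node. Lemma~\ref{lem:switch} gives two disjoint $(t-2)$-tasks.
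\end{proof}

By Lemmas~\ref{lem:top} and~\ref{lem:task}, the sentence $\varphi$ has at least $2^{(N-2)/2}$ quantifiers and rank at least $N$. Since $N=\Theta(n)$, this completes the proof of Theorem~\ref{thm:main}.

\section{Ordered Structures}\label{sec:ordered}

A structure is \emph{ordered} if it interprets a distinguished symbol $<$ as a linear order. To separate linear orders with $n$ and $n-1$ elements, $\Theta(n)$ quantifiers are needed with two variables, and $\Theta(\log n)$ with four or more (see \cite{GS05}). For three variables, Grohe and Schweikardt \cite[Corollary 3.7]{GS05} proved that every separating sentence has size $\Omega(\sqrt n)$, whereas the usual sentences have linear size (see \cite{HV15}). We show that their bound is tight.

\begin{thm}
The worst-case number of quantifiers needed in $\FO^3$ to separate a $3$-separable pair of ordered structures with at most $n$ elements is $\Theta(\sqrt n)$.
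\end{thm}

\begin{proof}
The lower bound follows from the result just quoted and Lemma~\ref{lem:size}. For the upper bound, identify each element with its number of predecessors, and let $e=\lceil\sqrt n\,\rceil$. With three variables and $e-1$ quantifiers, we can write a formula $\theta_0(x,z)$ expressing that $x=z$ or $z-x\geq e$. Define
\begin{align*}
\theta_{j+1}(x,z):\quad\exists y\,\Big(&\big((x=z\land y<z)\lor(x<z\land y=x)\big)\\
&\land\ \forall x\,\big((x=y\lor x=z)\to\theta_j(y,x)\big)\Big).
\end{align*}
Then $\theta_{j+1}(b,b)$ holds exactly when $\theta_j(a,a)$ and $\theta_j(a,b)$ hold for some $a<b$. For $a<b$, the formula $\theta_{j+1}(a,b)$ holds exactly when $\theta_j(a,a)$ and $\theta_j(a,b)$ do. By induction,
\[
\theta_j(b,b)\iff b\geq je,\qquad
\theta_j(a,b)\iff b-a\geq e\text{ and }a\geq(j-1)e\quad(a<b).
\]
The formula $\theta_j$ has $e-1+2j$ quantifiers, and one further quantifier raises a threshold by $1$. So for every $i\leq n$, the conditions $x\geq i$ and $x=i$ are expressible in $\FO^3$ with $O(\sqrt n)$ quantifiers.

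This separates ordered structures of different sizes. If a $3$-separable pair has equal sizes, then the order isomorphism fails to preserve some atom in at most three variables. We separate the pair by specifying the positions of the offending elements and the truth value of that atom.
\end{proof}

\section{Open Problems \& Future Directions}\label{sec:open}

Theorem~\ref{thm:main} determines the worst case over all schemas, but its lower bound uses a $k$-ary relation. Does the same bound hold for graphs when $k\geq3$? By part (a), a quantifier rank of order $n^2/\log^2n$ is the most that three variables could require on graphs. We do not know whether it is attained.

Duplicator's strategy in Section~\ref{sec:lower} depends on Spoiler being able to retain only one face at a time. How much of the lower bound can survive if the structures are $k$-separable but he is allowed $k+1$ colors, or $2k$?

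Finally, all of our bounds concern pairs of structures. On ordered structures, such pairs are cheap to separate once four variables are available. The applications to computational complexity that motivated MS games \cite{Imm81,CFIKLS24} therefore call for lower bounds on large sets of ordered structures. Is there a useful analogue of a forking system in that setting?

\end{document}
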